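# Holes in two dimensions: the dimension of the survivor set is continuous, but the onset of chaos is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the doubling map and for β-transformations with $1<\beta<2$, the intervals whose survivor set is nonempty, is uncountable, or contains cycles of all large periods have been described explicitly. We study the same questions in dimension two. For the baker's map or a hyperbolic automorphism of the 2-torus, and any finite union of convex holes, the entropy of the survivor set is approximated by horseshoes avoiding the closure of the hole. Its dimension is therefore continuous in the hole. On the other hand, the baker's map with a rational polygonal hole can simulate any counter machine. The dimension can be computed to any precision, but whether it vanishes is undecidable, and uncountability of the survivor set is $\Sigma^1_1$-complete. When a single edge slides, chaos can set in at a noncomputable parameter.

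## 1. Introduction

### Previous results

Consider the orbits of a chaotic map that never enter a given hole. Are there any? Are there uncountably many? Do they include cycles of all large periods?

For an interval hole these questions were answered by Glendinning and Sidorov [GS] and Hare and Sidorov [HS] for the doubling map, and by Clark [C] for $x\mapsto\beta x \bmod 1$ with $1<\beta<2$. The corresponding sets of holes, called $D_0,D_1,D_2$, are described by balanced words. For symmetric holes of the doubling map, chaos sets in at the Thue–Morse constant. Holes at $0$ are treated in [KKLL] and, for all $\beta>1$, in [AK]. For continuity of entropy in dimension one see [U, BR].

Clark, Hare and Sidorov [CHS] began the extension to dimension two with the baker's map. They found several families of critical convex holes and observed that the asymmetric one-dimensional routes to chaos do not carry over. The best general results that I know for hyperbolic maps with holes are the following.

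* Survivor sets are generically of finite type [BKT].
* The escape rate is continuous for suitable small holes. For large holes it is given by a pressure formula when the survivor set misses the boundary of the hole. In general it can jump and the formula can fail [DW].
* For a hole $\{g>t\}$ in a horseshoe, the dimension is continuous in $t$ when $g$ is smooth and satisfies transversality or genericity assumptions [CMM, LMV].

We give a criterion for positive dimension that needs no smallness, smoothness or genericity. We then show that no effective description of the critical holes exists.

### Definitions

Let $f$ be the baker's map or a hyperbolic automorphism of $\mathbb T^2$, with expansion factor $\lambda>1$. Let $\pi$ be the coding by a topological Markov chain $(\Omega,\sigma)$ coming from a Markov partition. For the baker's map, $\lambda=2$, $\Omega=\{0,1\}^{\mathbb Z}$ and
$$\pi(\omega)=(0.\omega_0\omega_1\ldots,\ 0.\omega_{-1}\omega_{-2}\ldots).$$
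For any set $H$ put
$$\Sigma(H)=\{\omega:\pi(\sigma^n\omega)\notin H\text{ for all }n\in\mathbb Z\},\qquad J(H)=\pi\Sigma(H).$$

A **hole** is a finite union $H=C_1\cup\dots\cup C_m$ of nonempty bounded open convex subsets of the plane, projected to $\mathbb T^2$ in the toral case. It is **polygonal** if the $C_i$ are polygons with rational vertices. Write $h(H)$ for the entropy of $\Sigma(H)$. The empty subshift is given entropy $0$.

Following [CHS], $H$ is a **dimension trap** if $\dim_H J(H)=0$. It is a **cycle trap** if $J(\overline H)$ contains no cycle other than fixed points.

The $\pi$-images of cylinders on $[-n,n]$ are closed rectangles, called *$n$-cells*. Let $\Sigma_n^-$ be the subshift of finite type that forbids the $n$-cells meeting $\overline H$. Let $\Sigma_n^+$ be the one that forbids the $n$-cells contained in $H$. Then
$$\Sigma_n^-\subset\Sigma(\overline H)\subset\Sigma(H)\subset\Sigma_n^+ .$$

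### New results

**Theorem A.** *For every hole, $\lim h(\Sigma_n^-)=h(H)=\lim h(\Sigma_n^+)$. Consequently:*

1. *$\dim_HJ(H)=\dim_HJ(\overline H)$, and this is positive if and only if a subshift of finite type of positive entropy avoids $\overline H$. In particular every cycle trap is a dimension trap.*
2. *$\dim_HJ(H)$ is continuous in $(C_1,\dots,C_m)$ for the Hausdorff metric.*
3. *If $h(H)>0$, the escape rate of Lebesgue measure exists and equals $\log\lambda-h(H)$.*
4. *For the baker's map, an algorithm computes $\dim_HJ(H)$ to any prescribed precision from a polygonal hole $H$.*

The remaining theorems concern the baker's map.

**Theorem B.** *From a program $P$ one can compute a connected polygonal hole $H$ such that:*

* *if $P$ does not halt, then $J(\overline H)$ is empty and $J(H)$ is countable;*
* *if $P$ halts, then $J(\overline H)$ has positive dimension and contains cycles of every sufficiently large least period.*

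*Among polygonal holes, being a dimension trap and being a cycle trap are both $\Pi^0_1$-complete. Uncountability of $J(H)$ is $\Sigma^1_1$-complete.*

Thus the analogues of $D_0$ (for closed holes), $D_1$ and $D_2$ are undecidable. The analogue of $D_1$ cannot even be defined by a formula of first-order arithmetic.

**Theorem C.** *There are a polygonal hole $H$, a rational open interval $I$ and a noncomputable number $t_*\in(0,1)$ such that the holes $H_t=H\cup((0,t)\times I)$, $0<t<1$, satisfy*
$$\dim_HJ(H_t)>0\iff t<t_* .$$

In particular, the dimension trap problem is already undecidable for holes with a bounded number of edges.

Theorems B and C come from a universality theorem. A **machine** is a finite directed multigraph. Its vertices are *states* and its edges are *instructions*. Each instruction carries one of the relations
$$z'=z+m\quad(m\in\mathbb Z),\qquad z'=1,\qquad z=kz',\qquad z'=kz\quad(k\ge2).$$
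A **computation** is a path with a positive integer attached to each visit of a state, such that the integers $z,z'$ before and after each instruction satisfy its relation. An instruction $z'=1$ is called a *reset*.

**Theorem D.** *From a machine one can compute a connected polygonal hole $H$ with the following properties.*

1. *Each step (an instruction together with $z,z'$) is coded by a binary word. Concatenating these words gives a bijection from two-sided infinite computations, up to shift, onto the orbits in $\Sigma(\overline H)$.*
2. *Every other point of $\Sigma(H)$ is forward or backward asymptotic to one of finitely many cycles.*
3. *If there are only countably many forward infinite and countably many backward infinite computations, then $\Sigma(H)$ is countable.*

The holes in Theorems B–D are not convex. I do not know whether undecidability holds for a single convex polygon, or for toral automorphisms.

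### Sources of ideas

The proof of Theorem A is a two-dimensional version of Moreira's idea of placing a word between other surviving words [Mor, CMM], combined with return words as in Katok [K]. Buzzi [B] has related results for piecewise affine surface homeomorphisms.

Moore [Moo] showed that specially designed piecewise affine maps of the plane can compute. Here the map is fixed, and the program is in the hole. That a straight edge can compare two adjacent run lengths is used in [CHS]. The main new device is the exact multiplication of Section 4.

## 2. Proof of Theorem A

Take the unstable direction horizontal and the stable direction vertical. For a word $w=w_1\dots w_n$ of $\Omega$, let $R(w,j)$ be the $\pi$-image of the cylinder of $w$ with $w_j$ at position $0$. We use two standard facts, which are immediate for the baker's map; see [AW] for the torus.

* $R(w,j)$ is a closed axis-parallel rectangle of width $\asymp\lambda^{-(n-j)}$ and height $\asymp\lambda^{-j}$. For fixed $n$ and $j$ these rectangles have disjoint interiors.
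* The extensions $w^-ww^+$ of $w$ with $|w^\pm|=r$ cut $R(w,j)$ into a grid, with rows indexed by $w^-$ and columns by $w^+$. Changing $j$ can at most reverse the order of the rows or of the columns.

Every subshift $X\subset\Omega$ satisfies
$$\dim_H\pi X=2h(X)/\log\lambda. \tag{1}$$
The upper bound follows by covering with $n$-cells. The lower bound follows from the Shannon–McMillan–Breiman theorem for an ergodic measure of maximal entropy, since a ball of radius $\lambda^{-n}$ meets boundedly many $n$-cells. Compare [CHS, Lemma 2.4].

**Proposition 1.** *If $h=h(H)>0$, then $\Sigma(\overline H)$ contains subshifts with entropy arbitrarily close to $h$.*

**Proof.** Let $X=\Sigma(H)$, and let $p(n)$ count its words of length $n$. Fix $0<\varepsilon<h/13$. Then $p(n)=O(e^{n(h+\varepsilon)})$. Let $E$ be the union of the sides of the smallest axis-parallel rectangles containing the sets $C_i$.

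Write a word $w$ of $X$ of length $7r$ as $w^-w^0w^+$ with $|w^\pm|=r$. Call $w^0$ its *core*, and call the positions $3r<j\le4r$ its *middle*. Say that $w$ is *good* if both of the following hold.

* **(G1)** In the grid of $w^0$, in each of the four diagonal directions from $w$, there is a word of $X$ separated from $w$ by at least one row and at least one column.
* **(G2)** For each middle position $j$, the distance from $R(w,j)$ to $E$ is at least $\lambda^{-r}$.

*Step 1. If $r$ is large, $w$ is good and $j$ is a middle position, then $R(w,j)\cap\overline H=\emptyset$.*

Suppose $z\in R(w,j)\cap\overline{C_i}$, lifting to the plane if necessary. The length of a horizontal chord of $\overline{C_i}$ is a concave function of its height, and similarly for vertical chords. By (G2), both chords through $z$ therefore have length at least $\kappa\lambda^{-r}$, where $\kappa>0$ depends only on $H$. Hence $C_i$ contains an open right triangle with its right angle at $z$ and axis-parallel legs of length $\kappa\lambda^{-r}/2$.

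The rectangle of the core has diameter $O(\lambda^{-2r})$. By (G1), each of the four open quadrants at $z$ contains a point of $\pi X$ within distance $O(\lambda^{-2r})$. For large $r$ one of these points lies in the triangle. This contradicts $\pi X\cap H=\emptyset$.

*Step 2. The number of words of $X$ of length $7r$ that are not good is $O(re^{6r(h+\varepsilon)})$.*

Fix a core and mark the cells of its grid that are words of $X$. Delete the empty rows and columns, leaving $a$ rows and $b$ columns. There are fewer than $a+b$ diagonals and fewer than $a+b$ antidiagonals. A marked cell failing (G1) is among the first two or the last two marked cells on its diagonal or on its antidiagonal. So at most $8(a+b)$ marked cells fail. Summing over cores gives at most $16p(6r)$ words.

For (G2), note that $R(w,j)\subset R(w_j\dots w_{j+r-1},1)$. Rectangles of the latter kind have width $\asymp\lambda^{-r}$ and height $\asymp1$. By comparing areas, only $O(1)$ of them come within $\lambda^{-r}$ of a given vertical segment. Horizontal segments are treated in the same way using $w_{j-r+1}\dots w_j$. So a word failing (G2) contains one of $O(1)$ words of length $r$ at one of $O(r)$ places. There are $O(re^{6r(h+\varepsilon)})$ such words.

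*Step 3. Construction of the subshift.*

Let $\mu$ be an ergodic measure of maximal entropy on $X$. For almost every $\omega$ we have $\mu[\omega_1\dots\omega_n]\le e^{-n(h-\varepsilon)}$ for all large $n$. Since $7(h-\varepsilon)>6(h+\varepsilon)$, Step 2 and the Borel–Cantelli lemma show that almost surely $\omega_1\dots\omega_{7r}$ is good for all large $r$. The same holds for the words ending at a fixed position.

Choose $r_0\ge7$ so large that Step 1 applies for $r\ge r_0$ and that each of the following sets has measure greater than $1/2$:

* the set $A$ where $\omega_1\dots\omega_{7r}$ is good for all $r\ge r_0$ and $\mu[\omega_1\dots\omega_n]\le e^{-n(h-\varepsilon)}$ for all $n\ge r_0$;
* the set $A'$ where the word of length $7r$ ending at position $7r_0$ is good for all $r\ge r_0$.

Choose a word $v$ such that $D=A\cap A'\cap\{\omega_1\dots\omega_{7r_0}=v\}$ has positive measure. By ergodicity, $\mu(D\cap\sigma^{-N}D)\ge\mu(D)^2/2$ for infinitely many $N\ge7r_0$. For such $N$ let $\mathcal W$ be the set of words $\omega_1\dots\omega_N$ with $\omega\in D\cap\sigma^{-N}D$. Then
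$$|\mathcal W|\ge\tfrac12\mu(D)^2e^{N(h-\varepsilon)}.$$

Each $w\in\mathcal W$ begins with $v$, and $wv$ is a word of $X$. So the shifts of all concatenations of words of $\mathcal W$ form a subshift $Y\subset\Omega$. Its entropy exceeds $h-2\varepsilon$ when $N$ is large.

All prefixes and suffixes of $wv$ of length $7r$ with $r\ge r_0$ are good. Put $n=N+7r_0$. The middles of the prefixes cover $(3r_0,4\lfloor n/7\rfloor]$, and those of the suffixes cover $(n-4\lfloor n/7\rfloor,n-3r_0]$. Together they cover $(3r_0,N+4r_0]$. Hence every position of a sequence in $Y$ is in the middle of a good word. By Step 1, $Y\subset\Sigma(\overline H)$. ∎

**Proof of Theorem A.** By compactness, each subshift in Proposition 1 lies in $\Sigma_n^-$ for large $n$. So $h(\Sigma_n^-)\to h(H)$; this is trivial when $h(H)=0$. The subshifts $\Sigma_n^+$ decrease to $\Sigma(H)$ because $H$ is open. For each $N$ their words of length $N$ are eventually those of $\Sigma(H)$, so $h(\Sigma_n^+)\to h(H)$.

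Part 1 now follows from (1). Part 4 follows because both approximating entropies are computable.

For part 2, fix $n$ and perturb the $C_i$ slightly, obtaining $H'$. The $n$-cells disjoint from $\overline H$ remain disjoint from $H'$. By convexity, any given compact subset of $C_i$ lies in every sufficiently close open convex set. So the $n$-cells contained in $H$ remain in $H'$. Thus $\Sigma_n^-\subset\Sigma(H')\subset\Sigma_n^+$, which gives continuity.

For part 3, let $m_N$ be the area of the set of points avoiding $H$ for $N$ steps. Up to constants depending on $n$, the number $\lambda^Nm_N$ is at least the number of words of length $N+2n$ in $\Sigma_n^-$. It is at most the number of words of that length containing no forbidden word of $\Sigma_n^+$. These counts have growth rates $h(\Sigma_n^-)$ and $h(\Sigma_n^+)$. Let $N\to\infty$ and then $n\to\infty$. ∎

## 3. What a polygonal hole can test

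From now on $f$ is the baker's map. Let $\mathcal A$ be a finite alphabet whose letters $\mathtt x$ have distinct binary *labels* $w(\mathtt x)$ of a common length $\ell$. Let $u(\mathtt x)$ and $v(\mathtt x)$ be the integers represented in binary by the label and by its reversal.

A **mirror rule** consists of a finite word over $\mathcal A$, called the *trigger*, two integers $i,j$, and two functions $\varphi,\psi:\mathcal A\to\mathbb Q$. Here $\varphi$ is an affine function of $u$, $\psi$ is an affine function of $v$, and they are not both constant. A sequence $\alpha\in\mathcal A^{\mathbb Z}$ obeys the rule if, whenever the trigger begins at position $n$,
$$\varphi(\alpha_{n+i})\,\varphi(\alpha_{n+i+1})\ldots\ \succeq\ \psi(\alpha_{n+j})\,\psi(\alpha_{n+j-1})\ldots \tag{2}$$
in lexicographic order. Negating $\varphi$ and $\psi$ gives the opposite inequality.

A **mirror system** is a subshift of finite type over $\mathcal A$ together with finitely many mirror rules. A **solution** is a sequence of the subshift that obeys the rules. It is **strict** if equality never occurs in (2). Reversing all labels and all sequences turns a mirror system into another one, its *mirror image*.

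**Lemma 2.** *Given a mirror system, one can compute $N>\ell$ and a connected polygonal hole $H$ with the following property. Code each letter by $0^N1\,w(\mathtt x)\,10^N$. Then $\Sigma(H)$ consists of the shifts of the coded solutions, and $\Sigma(\overline H)$ consists of the shifts of the coded strict solutions.*

**Proof.** Put $L=2N+\ell+2$. Boundaries between letters can be recognised as the midpoints of the blocks $0^{2N}$. So the shifts of the coded sequences of the given subshift form a binary subshift of finite type $\Lambda$.

Consider an occurrence of a trigger. Let $\xi\in[0,1]$ have the binary digits read rightwards from the beginning of the code of $\alpha_{n+i}$. Let $\eta$ have the digits read leftwards from the end of the code of $\alpha_{n+j}$. Then
$$\xi=2^N\sum_{m\ge0}\bigl(2^{\ell+1}+1+2u(\alpha_{n+i+m})\bigr)2^{-L(m+1)},$$
and similarly for $\eta$ and $v$. Hence
$$\Delta=\sum_{m\ge0}\bigl(\varphi(\alpha_{n+i+m})-\psi(\alpha_{n+j-m})\bigr)2^{-Lm} \tag{3}$$
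is a nonconstant rational affine function of $(\xi,\eta)$. The coefficients in (3) lie in a finite set independent of $N$. Choose $N$ so large that, for every rule, the first nonzero term determines the sign of $\Delta$. Then (2) is equivalent to $\Delta\ge0$, and its strict form to $\Delta>0$.

Choose $s$ so large that $\Lambda$ is defined by its words of length $2s$. Require also that the window $[-s,s)$ shows which triggers begin at position $0$ and contains the starting points of their readings. A word of $\Lambda$ in this window defines a dyadic square $Q$. For each rule triggered there, $\xi$ is a nonconstant rational affine function of the coordinate $x$ on $Q$, and $\eta$ is such a function of $y$.

Blocks of equal digits in $\Lambda$ have bounded length. So we can choose a closed rational square $Q'\subset\operatorname{int}Q$ whose interior contains $\pi\Lambda\cap Q$. Let $K_Q$ be the part of $Q'$ where $\Delta\ge0$ for all rules triggered in $Q$, and put
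$$H=(-1,2)^2\setminus\bigcup_QK_Q .$$
The $K_Q$ are disjoint compact convex sets given by rational linear inequalities. So $H$ is connected, and by De Morgan's laws it is a polygonal hole.

An orbit avoids $H$ exactly when it lies in $\Lambda$ and satisfies $\Delta\ge0$ at every trigger. It avoids $\overline H$ exactly when all these inequalities are strict. ∎

A *run letter* is a letter that may follow itself, and a *run* is a maximal block of one such letter. Runs may be infinite. All our run letters $\mathtt x$ will be **extremal**, in the following sense. The difference $u(\mathtt x')-u(\mathtt x)$ has the same sign for all letters $\mathtt x'\ne\mathtt x$ that may follow $\mathtt x$. Likewise $v(\mathtt x')-v(\mathtt x)$ has the same sign for all $\mathtt x'\ne\mathtt x$ that may precede $\mathtt x$.

**Lemma 3.** *Suppose a fixed word, possibly empty, separates a run $\mathtt y^l$ on its left from a run $\mathtt x^r$ on its right, with $\mathtt x,\mathtt y$ extremal. For any $m\in\mathbb Z$, each of the conditions $r\le l+m$, $r\ge l+m$ and $r=l+m$ can be imposed by forbidden words and mirror rules. When the condition holds and $r,l$ are finite, these rules hold strictly.*

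**Proof.** Choose $\varphi(\mathtt x)=\psi(\mathtt y)=0$. By extremality we can choose the slopes so that $\varphi(\mathtt x')>\psi(\mathtt y')>0$ for all letters $\mathtt x',\mathtt y'$ that can end the two runs. The readings are $0^r\varphi(\mathtt x')\ldots$ and $0^l\psi(\mathtt y')\ldots$, so (2) says $r\le l$.

For $m>0$, put the first $m$ letters of the right run into the trigger and start reading after them. For $m<0$, forbid $l\le|m|$ and skip $|m|$ letters on the left. The opposite inequality is symmetric. ∎

We also impose the following rules throughout.

**(F)** For each run letter $\mathtt x$, read rightwards from $\mathtt x$, with $\varphi(\mathtt x)=0$ and $\varphi>0$ on its other successors, and compare with $\psi\equiv0$. Impose the symmetric rule to the left.

These rules exclude no sequence. They hold strictly exactly when no run is infinite.

## 4. Exact multiplication

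Lemma 3 copies a number between adjacent runs. To multiply we must carry a second number past the first, and a mirror rule does this only as an inequality.

We therefore perform the same calculation twice, side by side. In one copy the first error can only lower a lexicographic value, and in the other it can only raise it. A rule comparing the copies then excludes all errors. A third copy brings the input to the outside of the resulting word.

Fix $k\ge2$.

### Arms

An **arm** has its own eleven letters, of three types:

* *low*: $\mathtt a,\mathtt a',\mathtt a''$;
* *medium*: $\mathtt c,\mathtt d,\mathtt e,\mathtt S,\mathtt E$;
* *high*: $\mathtt b,\mathtt b',\mathtt b''$.

Read in its own forward direction, it has the pattern
$$\mathtt S\,(\mathtt b')^{q'_0}\,R_1\cdots R_{t-1}\,\mathtt a^{p_t}\,\mathtt e\,(\mathtt a'')^{p'_t}(\mathtt b'')^{q_t}\,\mathtt E,
\qquad R_j=\mathtt a^{p_j}\,\mathtt c\,(\mathtt a')^{p'_j}\,\mathtt b^{q_j}\,\mathtt d\,(\mathtt b')^{q'_j},$$
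with positive exponents. We call the $R_j$ *rounds*. The allowed two-letter words are those occurring in this pattern.

We use a *left*, a *central* and a *right* arm, in that order. The central arm is written forwards, and the two outer arms are written backwards. The left and central arms share their letter $\mathtt S$, denoted $\star$. The central and right arms share their letter $\mathtt E$, denoted $\diamond$. With arrows showing the forward directions, the layout is
$$\mathtt E\ \xleftarrow{\ \text{left}\ }\ \star\ \xrightarrow{\ \text{central}\ }\ \diamond\ \xleftarrow{\ \text{right}\ }\ \mathtt S .$$

### Labels

Each letter receives two integers $F,G$ according to its arm and type.

| arm | $F$ (low, medium, high) | $G$ (low, medium, high) | $\theta_F$ | $\theta_G$ |
|---|---|---|---|---|
| left | 0, 3, 12 | 0, 2, 12 | 1/4 | 1/6 |
| central | 0, 3, 12 | 4, 6, 10 | 1/4 | 1/3 |
| right | 4, 7, 10 | 4, 6, 10 | 1/2 | 1/3 |

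Here $\theta=(\text{medium}-\text{low})/(\text{high}-\text{low})$.

Choose *names*, which are binary palindromes of one fixed length. Different arms have different names, and so do different letters of one arm. Corresponding letters of the three arms have the same name, with one exception: the left $\mathtt e$ is named so that, as binary numbers,
$$\operatorname{name}(\mathtt c)<\operatorname{name}(\text{left }\mathtt e)<\operatorname{name}(\text{central }\mathtt e).$$
The *tag* of a letter is the palindrome $\tau=(\text{arm name})(\text{letter name})(\text{arm name})$.

Writing $\langle F\rangle$ for the four-digit binary expansion of $F$, form the word
$$\langle F\rangle\,0^{10}\,\tau\,0^{10}\,\langle G\rangle^{\mathrm{rev}}. \tag{4}$$
In the central arm this word is the label. In an outer arm its reversal is the label. Thus reading an arm forwards or backwards uses, respectively, the values
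$$2^{\ell-4}F+2^{14}\tau+G^*\qquad\text{and}\qquad2^{\ell-4}G+2^{14}\tau+F^*, \tag{5}$$
where $^*$ reverses four binary digits. We call these the *forward* and *backward values*.

The label of $\star$ is that of the central $\mathtt S$ with $F$ changed to $2$. The label of $\diamond$ is that of the central $\mathtt E$ with $G$ changed to $7$. The rules inside an arm will use only the backward value of $\mathtt S$ and the forward value of $\mathtt E$. With these choices, the leading four digits of those values agree with the table in both arms concerned.

Every run letter is extremal, because its other successors all have a single type, different from its own, and so do its other predecessors.

The table was chosen so that
$$(4,6,10)^*=(2,6,5),\qquad(0,2,12)^*=(0,4,3),$$
$$(4,7,10)^*=(2,14,5),\qquad(0,3,12)^*=(0,12,3).$$
In each line the two triples differ by the constant $2$. Together with (5) this gives the following two facts.

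* **(L)** After subtraction of a constant, the forward values of the left letters $\mathtt a,\mathtt a',\mathtt b,\mathtt b',\mathtt c,\mathtt d$ equal those of the corresponding central letters. The left $\mathtt e$ then lies strictly between the central $\mathtt c$ and $\mathtt e$.
* **(R)** After subtraction of a constant, the backward values of the right letters other than $\mathtt S,\mathtt E$ equal those of the corresponding central letters. The right $\mathtt S$ then exceeds $\star$ by $3^*-2^*=8$.

We subtract these constants whenever two arms are compared.

### Rules

The following conditions apply to consecutive runs wherever they occur, even in an incomplete or infinite arm. Using Lemma 3 and forbidden words, impose in every arm:

* **(A1)** $q'_0=1$, $\ p'_j=p_j+k-1$, $\ q'_j=q_j+k$.
* **(A2)** $p'_j\ge q_j+k$ in each round, $\ p'_t=q_t+k-1$, and $\ p_j\ge q'_{j-1}$.

For finite lengths, the first two parts of (A2) say that $p_j>q_j$ in each round and $p_t=q_t$.

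Next place a mirror rule at each $\mathtt c$, $\mathtt e$ and $\mathtt d$. It compares the forward and backward readings away from that letter. In the forward reading, skip $k-1$ letters after $\mathtt c$ or $\mathtt e$, and $k$ letters after $\mathtt d$. Normalise each reading affinely so that, in its first two runs, the low letter has value $0$ and the high letter has value $1$. By (A1) the forward and backward readings are
$$0^{p_j}1^{q_j}\theta\ldots\quad\text{and}\quad0^{p_j}1^{q'_{j-1}}\theta'\ldots\qquad\text{at }\mathtt c\text{ or }\mathtt e,$$
$$1^{q_j}0^{p_{j+1}}\theta\ldots\quad\text{and}\quad1^{q_j}0^{p'_j}\theta'\ldots\qquad\text{at }\mathtt d.$$
Because of the blocks $0^{10}$ in (4), $\theta$ and $\theta'$ are within $1/100$ of $\theta_F$ and $\theta_G$. So both lie in $(0,1)$, with $\theta<\theta'$ in the central arm and $\theta>\theta'$ in the outer arms.

Require forward $\preceq$ backward in the central arm, and forward $\succeq$ backward in the outer arms. When the runs adjacent to the trigger are finite, these rules say exactly:

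* **(A3, central arm)** $q_j\le q'_{j-1}$ and $p_{j+1}\ge p'_j$.
* **(A3, outer arms)** $q_j\ge q'_{j-1}$ and $p_{j+1}\le p'_j$.

If these inequalities hold and all the runs are finite, the rules hold strictly, since $\theta\ne\theta'$.

Finally, join the arms by the following conditions.

* **(J1)** At $\star$, the left and central arms have the same $p_1$. Reading both arms forwards from the beginning of these runs, central $\succeq$ left.
* **(J2)** At $\diamond$, the central and right $\mathtt b''$-runs have the same length. Reading both arms backwards from the beginning of these runs, right $\succeq$ central.

Each consists of an instance of Lemma 3 and one mirror rule.

The **exact arm** with parameter $n\ge1$ is given by (A1) and
$$t=n,\qquad p_j=n+(j-1)(k-1),\qquad q_j=1+(j-1)k.$$
It satisfies $p_j-q_j=n-j$ and has equality in (A3). Moreover
$$p_1=n,\qquad q_t=k(n-1)+1. \tag{6}$$

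**Lemma 4.** *Suppose a solution contains $\star$, and the central length $p_1=n$ there is finite. Then all three arms are exact with parameter $n$. Conversely, three exact arms with the same parameter satisfy all the above rules strictly.*

**Proof.** Let $U=R_1\cdots R_{n-1}\mathtt a^{p_n}$, with the exact lengths. Read the central and left arms forwards, as in (J1), and consider the first place where either one departs from $U$. By (A1) and (J1), such a departure concerns a length $p_j$ with $j\ge2$, a length $q_j$, or an $\mathtt e$ in place of a $\mathtt c$.

In the central arm, (A3) allows $p_j$ only to be too long, which puts a low letter in place of a medium one. It allows $q_j$ only to be too short, which puts a medium letter in place of a high one. An early $\mathtt e$, at $j<n$, is impossible: (A2) would give $q_j=p_j>q'_{j-1}$, contrary to (A3). So a first departure lowers the forward value.

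In the left arm, $p_j$ can only be too short and $q_j$ can only be too long. Both raise the forward value. An early $\mathtt e$ also raises it, by (L).

If either arm departed from $U$, the earliest departure would therefore give central $\prec$ left, contrary to (J1). So both readings begin with $U$.

The next left letter is not $\mathtt a$, by (A3), or by (J1) if $n=1$. It is not $\mathtt c$, since (A2) would then give $q_n<p_n=q'_{n-1}$, contrary to (A3). So it is $\mathtt e$. By (L) and (J1), the next central letter is also $\mathtt e$. Now (A1) and (A2) determine the rest of both arms, and both are exact.

Let $V$ be the central arm read backwards, between $\diamond$ and $\star$. Compare it with the right arm read backwards. The first run agrees by (J2), and the next two agree by (A2) and (A1). After that, the lengths of the $\mathtt a$-runs and $\mathtt b$-runs are determined by the runs already read, by (A1). The letter after a $\mathtt b'$-run is also determined by (A1): it is $\mathtt S$ if the run has length $1$, and $\mathtt d$ otherwise.

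By (A3), a first departure from $V$ can thus only be a $\mathtt b'$-run that is too short or an $\mathtt a'$-run that is too long. Either lowers the backward value, contrary to (J2). So the right arm reads $V\mathtt S$ and is exact.

Conversely, exact arms satisfy (A1)–(A3), and the corresponding rules hold strictly. By (L), the comparison (J1) is decided strictly at $\mathtt e$. By (R), the comparison (J2) is decided strictly at $\mathtt S$. ∎

**Lemma 5.** *In a solution, no arm contains infinitely many consecutive rounds.*

**Proof.** Consider consecutive rounds with finite lengths. In an outer arm, (A1)–(A3) give
$$q_{j+1}\ge q_j+k,\qquad0<p_{j+1}-q_{j+1}\le p_j-q_j-1.$$
The first inequality excludes infinitely many rounds backwards, and the second excludes infinitely many forwards.

In the central arm, start from a round with finite lengths and move backwards. By (A2), $q'_{j-1}\le p_j$ is finite. This run is preceded by $\star$ or by $\mathtt d$. In the second case $q_{j-1}$ is finite by (A1), and $p_{j-1}<p'_{j-1}\le p_j$ by (A1) and (A3). So we reach $\star$ after finitely many rounds, with $p_1$ finite. By Lemma 4 the arm is exact, hence finite. ∎

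## 5. Proof of Theorem D

For each state $g$ introduce a run letter $\mathtt o_g$, and forbid runs of it of length $1$. The *state run* $\mathtt o_g^{\,z+1}$ represents the state $g$ with value $z$.

An instruction from $g$ to $g'$ is represented by a word placed between $\mathtt o_g^{\,z+1}$ and $\mathtt o_{g'}^{\,z'+1}$. Each instruction uses letters of its own.

* **$z'=z+m$.** Use one letter, and impose the relation by Lemma 3.
* **$z'=1$.** Use two letters $\mathtt r\,\mathtt r'$, and require the next run to have length $2$.
* **$z=kz'$.** Use the three arms of Section 4. By Lemma 3, require that $q_t$ in the left arm equals $z+1$ and that $p_1$ in the right arm equals $z'+1$. These runs are separated from the state runs by the fixed words $\mathtt E$ and $\mathtt b'\mathtt S$.
* **$z'=kz$.** Use the mirror image of the preceding construction.

Give the letters outside the arms labels of the form (4), with new palindromic tags. Take $F=G=15$ for the letters $\mathtt o_g$, and $F=G=0$ for the others. All labels are distinct because their tags are. The $\mathtt o_g$ are extremal because all other letters have $F,G\le12$. Let $H$ be the hole given by Lemma 2.

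By Lemma 4 and (6), the word between two consecutive finite state runs of a solution is the unique word representing a legal step. Conversely, every two-sided infinite computation gives a strict solution.

Consider a solution and one of the two directions of time. If the solution does not end in an infinite run in that direction, Lemma 5 shows that it passes through infinitely many state runs. Hence each of its two tails is either an infinite run or the code of a one-sided infinite computation, and the tails are joined by a finite word.

If no run is infinite, the solution codes a two-sided computation. Otherwise it is not strict, by (F), and its binary code has one of finitely many periodic tails. This proves parts 1 and 2. Under the hypothesis of part 3 there are countably many choices for the tails and for the finite word, which proves part 3. ∎

## 6. Proofs of Theorems B and C

### Simulating programs

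A counter program has finitely many counters, which it can increment, decrement when positive, and test for zero. Such programs simulate Turing machines, and halting from zero counters is $\Sigma^0_1$-complete [Mi].

Following Minsky, represent the counters by the exponents of distinct primes $p$ in $z$. Increment and decrement are multiplication and division by $p$. The zero branch of a test consists of $p-1$ parallel paths, one for each $1\le m<p$: add $m$, divide by $p$, multiply by $p$, subtract $m$. Exactly one of these paths can be completed if $p\nmid z$, and none otherwise. A binary choice is represented by two instructions $z'=z$ leaving the same state.

Before each simulated instruction, multiply $z$ by one further fixed prime. The exponent of this prime increases at every simulated step. Therefore
$$\text{every backward infinite computation contains infinitely many resets.} \tag{7}$$

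### Proof of Theorem B

Simulate the deterministic counter program $P$. Add two parallel resets from its halting state to its initial state, and apply Theorem D.

To control the periods, make one modification: in the second reset, insert an extra digit $0$ between the codes of $\mathtt r$ and $\mathtt r'$. Lemma 2 remains valid, for the following reasons.

The coded sequences still form a uniquely decodable subshift of finite type. Define $\Delta$ as the same affine function of $(\xi,\eta)$ as before. The comparisons in Lemma 3 and (F) are decided as soon as a run being tested ends. Those in (A3), (J1) and (J2) never remain tied beyond the arms when (A1) holds. So a reading on which $\Delta$ depends can cross an extra digit only after the first nonzero term of (3). This changes $\Delta$ by $O(2^{-L})$ times that term, with a constant independent of $N$. For large $N$ the sign is unchanged.

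Suppose $P$ does not halt. Then no computation contains two resets. By (7) there is no backward infinite computation. Each pair of a state and a value begins at most two forward infinite computations. By Theorem D, $J(\overline H)$ is empty and $J(H)$ is countable.

Suppose $P$ halts. Its run, followed by either reset, gives binary words $W_1,W_2$ of lengths $m$ and $m+1$ for some $m$. All their concatenations lie in $\Sigma(\overline H)$ and are uniquely decodable. So $J(\overline H)$ has positive dimension by (1). For $i,j\ge1$ the sequence $(W_1^iW_2^j)^\infty$ has least period $im+j(m+1)$, and every large integer has this form. The map $\pi$ is injective on these sequences because they have no constant tails. This proves the two alternatives.

It follows that both trap properties are $\Pi^0_1$-hard. They also belong to $\Pi^0_1$. Indeed, by Theorem A, $H$ is a dimension trap if and only if $h(\Sigma_n^-)=0$ for every $n$. It is a cycle trap if and only if every nontrivial cycle, which is a finite set of rational points, meets $\overline H$. Each of these individual conditions is decidable.

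It remains to treat uncountability. The set $\Sigma(H)$ is effectively closed, and $\pi$ is finite-to-one. So $J(H)$ is uncountable if and only if $\Sigma(H)$ contains a nonempty perfect set, which is a $\Sigma^1_1$ condition.

For hardness we use Kleene's theorem that having an infinite path is $\Sigma^1_1$-complete for primitive recursive trees on $\mathbb N$ [R]. Given such a tree, let $T$ be the binary tree of all prefixes of the sequences
$$0^{2n_1+\epsilon_1}1\cdots0^{2n_s+\epsilon_s}1\,0^\infty,$$
where $(n_1,\dots,n_s)$ is a node and $\epsilon_i\in\{0,1\}$. Then $T$ is decidable. It has uncountably many paths if and only if the given tree has an infinite path.

Consider a program that stores a binary word in one counter and repeats the following loop. It clears its work counters, chooses a bit, appends it, and stops if the resulting word is not in $T$. Simulate this program. Add a new state with a reset to itself and a reset to the start of the program.

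By (7), every backward infinite computation remains at the new state in the distant past, so there are countably many of them. From any configuration the program makes at most one choice before reaching the top of its loop. From there its infinite runs correspond to the paths of $T$ through the stored word.

If $T$ has countably many paths, Theorem D(3) therefore shows that $J(H)$ is countable. If $T$ has uncountably many paths, there are uncountably many two-sided computations, so $J(H)$ is uncountable. ∎

### Proof of Theorem C

Let $\chi=\chi_1\chi_2\ldots$ be the characteristic sequence of the halting set. Let $\chi^{(s)}$ be its computable approximation after $s$ steps of enumeration. These sequences increase coordinatewise to $\chi$.

Consider the program that chooses bits $\epsilon_1,\epsilon_2,\ldots$ and halts as soon as
$$\epsilon_1\dots\epsilon_s\prec\chi^{(s)}_1\dots\chi^{(s)}_s .$$
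The choices $\epsilon=\chi$ never lead to a halt. Every sequence $\epsilon\prec\chi$ does. Moreover, any word on which the program halts is lexicographically smaller than the prefix of $\chi$ of the same length.

Simulate this program, with a single reset from the halting state to the initial state. In the construction of $H$, choose the tags so that the instruction choosing $0$ has a smaller label than the instruction choosing $1$.

Let $I$ be the open dyadic interval of those $y$ whose expansion begins with the reversed code of $\mathtt r'$. A point of $J(H)$ has $y\in I$ exactly when its position $0$ immediately follows a reset. Its coordinate $x$ is then the code of the subsequent computation.

Let $t_*$ be this value of $x$ for the choices $\chi$. It is not dyadic, and $\chi$ can be computed from its binary digits. So $t_*$ is not computable.

Let $t<t_*$. The sequence $\chi$ contains infinitely many ones. Changing a sufficiently late one to zero gives a halting computation whose code, however it is continued, satisfies $x>t$. Two different computations of this kind can be concatenated freely, and all the resulting orbits avoid $H_t$. So $\dim_HJ(H_t)>0$.

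Let $t\ge t_*$. By (7), every two-sided computation contains a reset that is followed by another reset. The choices between them first differ from $\chi$ by having $0$ in place of $1$. So $x<t_*$ just after the first of these resets, and the orbit enters $H_t$. By Theorem D(2), every point of $\Sigma(H_t)$ is therefore forward or backward asymptotic to one of finitely many cycles. By Poincaré recurrence, every invariant measure is carried by these cycles. The variational principle gives $h(H_t)=0$, and (1) gives $\dim_HJ(H_t)=0$. ∎
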